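# Non-Factorization in $(B,B_s)\to P(V)\psi$ Decays at Order $\alpha_sv^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the order $\alpha_sv^2$ correction to the non-factorization parameters of $B\to K\psi$, $B\to K^*\psi$ and the related $B_s$ decays, where $v$ is the velocity of the charm quark in the $\psi$. The result is complete at leading power in $\Lambda_{\rm QCD}/m_b$ and is given in closed form for both polarizations. The color-singlet kernels are obtained for arbitrary $v$. At order $v^2$ the transverse vertex term and both spectator terms are infrared divergent, so color-singlet factorization fails for an S-wave state. Color-octet propagation cancels all three divergences. It leaves two bound-state energies, which do not enter the imaginary parts. For representative inputs the absorptive part of the longitudinal amplitude grows by about 40%. The correction does not close the gap to the measured rates.

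(PACS numbers: 13.25.Hw, 12.38.Bx, 12.39.St)

## 1 Introduction

In $b\to sc\bar c$ the charm pair is created mostly in a color-octet state. The factorization approximation keeps only the singlet part, whose coefficient is small. A modest non-factorized contribution can therefore dominate the decays to $\psi$.

Kamal and Al-Shamali [1] described this contribution by four parameters, $\chi_{F_1}$, $\chi_{A_1}$, $\chi_{A_2}$ and $\chi_V$, which they constrained with data and five formfactor models. Their $B_s$ predictions assumed that the parameters do not depend on the light flavor.

QCD factorization [2] later made the parameters calculable at order $\alpha_s$ [3–6], to lowest order in $v$. Some of these calculations use a light-cone distribution for the $\psi$. This models the longitudinal motion of the quarks but is not a systematic expansion in $v$. One such treatment met infrared divergences in the transverse amplitudes [7].

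Since $v^2\approx1/4$, the next order may matter. Bodwin, Garcia i Tormo and Lee [8] argued that soft gluons no longer decouple there, but did not compute the effect. An uncancelled pole was recently found at this order in $J/\psi$ photoproduction [9]. For $B$ decays to P-wave charmonium, Beneke and Vernazza [10] showed that divergences of this kind are absorbed by color-octet matrix elements, and we use their mechanism. We know of no calculation of exclusive $B\to K^{(*)}\psi$ decays at order $\alpha_sv^2$, and we supply one here.

Section 2 defines the parameters and states the results. Section 3 derives, checks and evaluates them. Section 4 treats $B_s$ decays, and Section 5 discusses the limitations.

## 2 Aim

### 2.1 Decay Rates and Polarization

We neglect penguin operators and use

$$
{\cal H}_w=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\left[a_2(\bar sb)(\bar cc)+2C_1(\bar sT^ab)(\bar cT^ac)\right],\qquad a_2=C_2+\frac{C_1}{N_c},\tag{1}
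$$

with $V-A$ currents. Each helicity amplitude follows from its factorized form when $a_2$ is replaced by

$$
a_h=a_2+C_1\chi_h,\qquad \chi_h=\frac{\alpha_sC_F}{4\pi N_c}\,(V_h+S_h),\qquad h=L,T.\tag{2}
$$

Here $V_h$ is the vertex term and $S_h$ the spectator term. At leading power only one transverse helicity is produced. The parameters of Ref. [1] are then

$$
\chi_{F_1}=\chi_L,\qquad \chi_{A_1}=\chi_V=\chi_T,\qquad
\chi_{A_2}=\chi_L+\frac{(m_B^2-m_V^2-M^2)(m_B+m_V)^2A_1}{4m_B^2|{\bf p}_V|^2A_2}\,(\chi_T-\chi_L),\tag{3}
$$

where $M$ is the $\psi$ mass and $S_L$ is evaluated for the light meson concerned. The rate of $B\to P\psi$ scales as $|a_L|^2$, and $\Gamma_L/\Gamma_T$ scales as $|a_L/a_T|^2$.

### 2.2 Formfactors and Bound-State Input

Let $z=M^2/m_b^2$. Let $f_h$ and $\phi_h(y)$ be the decay constant and twist-two distribution amplitude of the light meson, with $y$ the momentum fraction of the spectator. Let $\lambda_B^{-1}$ be the inverse moment of the $B$ distribution amplitude. We define

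$$
{\cal N}_h=\frac{8\pi^2f_Bf_h}{N_c(1-z)\,m_B\lambda_BF_h},\tag{4}
$$

with $F_L=F_1$ for a pseudoscalar, $F_L=A_0$ for a vector, and $F_T=m_BV/(m_B+m_V)$.

We make three assumptions.

1. We work at first order in $\alpha_s$ and at leading power in $\Lambda_{\rm QCD}/m_b$, with $z$ fixed.
2. As in Ref. [10], $\Lambda_{\rm QCD}\ll mv^2$, where $m$ is the charm mass.
3. The pair is described by potential NRQCD [11], with singlet and octet Hamiltonians $H_{s,o}={\bf p}^2/m+W_{s,o}(r)$. The potentials are regular and vanish at $r=0$, and the octet levels lie above the $\psi$.

The Coulomb singularity is not included in the third assumption. Each insertion of it at short distance costs a further $\alpha_s$ and belongs to the higher-loop coefficients.

Let $|0\rangle$ be the state with ${\bf r}=0$ and $E=M-2m$. Then $m^2v^2=\langle\psi|{\bf p}^2|0\rangle/\langle\psi|0\rangle=mE$, so that $v^2=1-4m^2/M^2$ to our accuracy [12]. The octet enters through

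$$
G_M(\omega)=\frac{\langle\psi|(H_o-E+\omega)^{-1}|0\rangle}{\langle\psi|0\rangle},\qquad
G_E(\omega)=\frac{\langle\psi|r^i(H_o-E+\omega)^{-1}p^i|0\rangle}{\langle\psi|r^ip^i|0\rangle}.\tag{5}
$$

Write $G_j(\omega)=\int d\nu_j(\Delta)/(\Delta+\omega-i0)$, with $\Delta>0$ and $\int d\nu_j=1$. The Schrödinger equation gives

$$
\langle\psi|(H_o-E)=\langle\psi|(W_o-W_s),\qquad
\langle\psi|r^i(H_o-E)=\langle\psi|\left[r^i(W_o-W_s)+2ip^i/m\right].
$$

The potentials drop out at the origin, and $\langle\psi|r^ip^i|0\rangle=3i\langle\psi|0\rangle$. Hence

$$
\int\Delta\,d\nu_M=0,\qquad \int\Delta\,d\nu_E=\bar\Delta\equiv\frac{Mv^2}{3}.\tag{6}
$$

We define two energies, analogous to Bethe logarithms, by

$$
\bar\Delta\ln\Delta_1=\int\Delta\ln\Delta\,d\nu_E,\qquad
\bar\Delta\ln\Delta_2=\int\Delta\ln\Delta\,(d\nu_E-d\nu_M).\tag{7}
$$

### 2.3 The Non-Factorization Parameters

Put $u=z/(2-z)$, $\bar u=1-u$ and $\ell=\ln(1-z)-i\pi$. In the NDR scheme,

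$$
V_h=-12\ln(\mu/m_b)+V_h^{(0)}+v^2V_h^{(2)}.
$$

The leading terms, which are not new, are

$$
V_L^{(0)}=-18+2u+\bar u(3-u)\ell,\qquad V_T^{(0)}=-16-4\bar u\ln2-4u\ln z+\bar u\,\ell.\tag{8}
$$

Our results for the vertex terms are

$$
\begin{aligned}
V_L^{(2)}={}&-2-\tfrac{16}3u+\tfrac43u^2+2u^3+\left(2+\tfrac{16}3u-2u^2-\tfrac43u^3\right)\ln2\\
&+u^2\left(2+\tfrac43u+\frac{16}{3\bar u}\right)\ln z+u\bar u\left(\tfrac83-u-u^2\right)\ell,
\end{aligned}\tag{9}
$$

$$
\begin{aligned}
V_T^{(2)}={}&\tfrac83\,\Omega\ln\frac{m_b}{2\Delta_1}-\tfrac43-\tfrac{10}3u-2u^2+\tfrac13(6+4u-u^2-u^3)\,\ell\\
&+\frac{2}{3\bar u^2}\Big[(3+38u+23u^2)\ln2-u(16+39u+12u^2-u^3-2u^4)\ln\frac2z+16u(1+u){\cal L}\Big].
\end{aligned}\tag{10}
$$

The spectator terms are

$$
S_L={\cal N}_L\left[\Big(1+\frac{v^2}3\Big)\int_0^1dy\,\frac{\phi_L}{y}+\frac{2zv^2}{3(1-z)}X_L(\Delta_1)\right],\qquad
S_T=-{\cal N}_T\,\frac{v^2}{3(1-z)}X_T(\Delta_2).\tag{11}
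$$

In these formulas

$$
\Omega=-\frac{2z}{1-z}-\frac{2z\ln z}{(1-z)^2},\qquad
{\cal L}={\rm Li}_2\Big(\frac1{2-z}\Big)-{\rm Li}_2(u)+{\rm Li}_2(1-z)-\ln z\,\ln\frac{1-z}{2-z},\tag{12}
$$

$$
X_h(\Delta)=\int_0^1dy\,\frac{\phi_h(y)-y\phi_h'(0)}{y^2}+\phi_h'(0)\left[\ln\frac{l_0}{\Delta}-i\pi\right],\qquad l_0=\frac{m_b^2-M^2}{2M}.\tag{13}
$$

No cutoff remains in (9)–(11), and the imaginary parts do not depend on $\Delta_1$ or $\Delta_2$.

## 3 Analysis

### 3.1 The One-Gluon Amplitude

We set $m_b=\mu=1$ and work in the $\psi$ rest frame. The momenta of the $b$ quark, the $\psi$ and the light meson are $P$, $q$ and $l=P-q$. We take $l$ along the 3-axis and put $\eta=l\cdot q=(1-z)/2$.

The charm momenta are $p_{1,2}=\frac M2(1,\pm v{\bf n})$, where ${\bf n}$ is a unit vector with polar angle $\vartheta$. We abbreviate

$$
w=v\cos\vartheta,\qquad v_\perp^2=v^2-w^2,\qquad \delta=1-\sqrt{1-v^2}.
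$$

For a spin triplet with outgoing polarization $\boldsymbol\varepsilon$, the $V-A$ charm current is the spatial vector $J=J_V+J_A$, with

$$
{\bf J}_V=\boldsymbol\varepsilon-\delta\,{\bf n}({\bf n}\cdot\boldsymbol\varepsilon),\qquad {\bf J}_A=iv\,{\bf n}\times\boldsymbol\varepsilon.\tag{14}
$$

The S wave is obtained by averaging over ${\bf n}$ [13], which we denote by $\langle\ \rangle$. At tree level $\langle J\rangle=Z\varepsilon$ with $Z=1-\delta/3$. This factor is part of $f_\psi$, so we divide all amplitudes by it.

**The effective vertex.** Let the pair absorb a gluon of momentum $k$ and emerge as a singlet. We use the charm equations of motion and the identities

$$
[\gamma^\alpha\gamma^\beta\gamma^\mu]\otimes[\gamma_\mu]=[\gamma_\nu]\otimes[\gamma^\beta\gamma^\alpha\gamma^\nu],\qquad
[\gamma^\mu\gamma^\alpha\gamma^\beta]\otimes[\gamma_\mu]=[\gamma_\nu]\otimes[\gamma^\nu\gamma^\beta\gamma^\alpha],
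$$

which hold between left-handed spinors. The two diagrams then give $(C_1/N_c)\,g_s\,\bar sU^\alpha T^a(1-\gamma_5)b$, where

$$
U^\alpha=\frac{(\not k\gamma^\alpha-2p_1^\alpha)\not J}{k^2-2p_1\cdot k}+\frac{\not J(2p_2^\alpha-\gamma^\alpha\not k)}{k^2-2p_2\cdot k}.
$$

Under the average we may reverse ${\bf n}$ in the second term. With $p=p_1$ and $D=k^2-2p\cdot k$,

$$
U^\alpha=\frac2D\left[-\Sigma^\alpha(k,J_V)+(k^\alpha-2p^\alpha)\not J_A+J_A^\alpha\not k-(k\cdot J_A)\gamma^\alpha\right],\tag{15}
$$

where $\Sigma^\alpha(k,J)=\frac12(\gamma^\alpha\not k\not J-\not J\not k\gamma^\alpha)$. Since $\langle k_\alpha U^\alpha\rangle=2\langle\not J_A\rangle=0$, the vertex is gauge invariant.

**Vertex diagrams.** We attach the gluon to the $b$ or the $s$ quark. Neither diagram has a three-gluon vertex, so a gluon mass $\lambda$ can serve as infrared regulator. In units of $\alpha_sC_FC_1/(4\pi N_c)$ their sum is

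$$
-\int\frac{d^4k}{i\pi^2}\frac{1}{(k^2-\lambda^2)D}\left[\frac{N_b}{k^2-2P\cdot k}+\frac{N_s}{k^2+2l\cdot k}\right],
$$

with $N_b=DU^\alpha(2P_\alpha-\not k\gamma_\alpha)$ and $N_s=(2l_\alpha+\gamma_\alpha\not k)DU^\alpha$. Writing $P_b=P$ and $P_s=l$, the parts containing $J_V$ and $J_A$ are

$$
\begin{aligned}
N_j^V&=4\left[k^2\not J-(k\cdot J)\not k-P_j\cdot\Sigma(k,J)\right],\\
N_b^A&=4\left[(k\cdot P-2p\cdot P-k^2)\not J+\not J\not k\not p+(J\cdot P)\not k-(k\cdot J)(\not P+\not k)\right],\\
N_s^A&=4\left[(k\cdot l-2p\cdot l+k^2)\not J-\not p\not k\not J+(J\cdot l+k\cdot J)\not k\right].
\end{aligned}\tag{16}
$$

Give the charm propagator the Feynman parameter $\rho\theta$ and the other quark $\rho(1-\theta)$. The loop momentum shifts by $Q=\rho[\theta p+(1-\theta)P]$ for the $b$ diagram and by $Q=\rho[\theta p-(1-\theta)l]$ for the $s$ diagram.

We join the diagrams by setting $t=\theta$ for $s$ and $t=2-\theta$ for $b$. For all $0<t<2$ we then have $Q^2=\rho^2\kappa$, with

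$$
\kappa=\tfrac14(2-z)\,t\,(t-\bar u)+w\eta\,\theta(1-t)-\tfrac14v^2z\theta^2-i0.\tag{17}
$$

The loop integral equals

$$
\int_0^2dt\left[c\not J\ln\kappa+\int_0^1\frac{\rho\,d\rho\;N(Q)}{\rho^2\kappa+(1-\rho)\lambda^2}\right]+{\rm const}\times\not J,\tag{18}
$$

where $c=3,-5,5$ for $N^V,N_b^A,N_s^A$. The constant comes from the ultraviolet region, so it depends on neither $v$ nor the helicity. We fix it by the NDR result of Ref. [4].

To evaluate the Dirac structures, write $k^\pm=k^0\pm k^3$, $k_\perp=k^1+ik^2$ and $\bar k_\perp=k^1-ik^2$ for any vector. The $s$ quark is left-handed, so

$$
\bar s\not k(1-\gamma_5)b\ \propto\ (0,1)\,(k^0+\boldsymbol\sigma\cdot{\bf k})\begin{pmatrix}b_\uparrow\\ b_\downarrow\end{pmatrix}=k_\perp b_\uparrow+k^-b_\downarrow.\tag{19}
$$

In a product of three matrices the middle factor is $k^0-\boldsymbol\sigma\cdot{\bf k}$. The longitudinal tree amplitude is $-b_\downarrow$. The transverse one, with $\varepsilon_\perp=1$ and $\bar\varepsilon_\perp=0$, is $b_\uparrow$. We also need $P^-=M$, $P^+=1/M$, $l^+=2\eta/M$ and $l^-=0$.

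**Spectator diagrams.** At leading power the spectator absorbs a collinear gluon, $k=-yl$, with transverse polarization ${\cal A}$. Using $\bar s\not l=0$, Eq. (15) becomes

$$
U\cdot{\cal A}=-\frac{2y\,l\cdot(J_V-J_A)\not{\cal A}+4(p\cdot{\cal A})\not J_A}{y\eta(1-w)}.\tag{20}
$$

Angular momentum selects the coefficient $U_L$ of ${\cal A}_\perp b_\uparrow$ and the coefficient $U_T$ of $\bar{\cal A}_\perp b_\downarrow$. We take the standard hadronic matrix elements of these structures from Refs. [4, 14]. They give

$$
S_h={\cal N}_h\int_0^1dy\,\frac{\phi_h}{y}K_h,\qquad K_L=\frac{M\langle U_L\rangle}{2Z},\qquad K_T=\frac{\langle U_T\rangle}{2MZ}.\tag{21}
$$

The powers of $M$ arise because $b_\uparrow/b_\downarrow$ is rescaled by $M$ in the boost to the $\psi$ frame.

**Ultrasoft gluons.** For $k\sim mv^2$ the denominator $D\simeq-Mk^0$ is sensitive to the binding energy. The pair then propagates as an octet until a dipole transition turns it into the $\psi$. There are two routes:

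- The time component of the axial current creates a $^1S_0$ pair, which makes a magnetic transition.
- The spatial components create a $^3P_1$ pair, which makes an electric transition.

The $^3S_1$ octet cannot reach the $\psi$ with one gluon, by charge conjugation. The two routes are the magnetic and electric parts of the $v=0$ vertex $-2\Sigma^\alpha/D$. Octet propagation therefore amounts to the replacement

$$
1/D\ \to\ -G_{M,E}(k^0)/M\tag{22}
$$

in the respective parts, with the normalization fixed at large $k^0$.

This region is already of relative order $v^2$, so higher multipoles are not needed. Following Ref. [10], we add its contribution to the hard result. We then subtract its expansion for large $k^0$, which the hard result already contains. By (6) this expansion is

$$
G_M\to\frac1{k^0},\qquad G_E\to\frac1{k^0}-\frac{\bar\Delta}{(k^0)^2}.\tag{23}
$$

### 3.2 $B\to K\psi$ Decays

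This subsection also covers the longitudinal $K^*$. For $\boldsymbol\varepsilon$ along the 3-axis,

$$
J_V^3=j_L\equiv1-\delta\cos^2\vartheta,\qquad J_A^3=0,\qquad J_{A\perp}=vn_\perp.
$$

The term $P_j\cdot\Sigma$ has no $b_\downarrow$ component. In $N_j^V$ we use

$$
Q^-=\tfrac12\rho M(t-\theta w),\qquad Q\cdot J_V=\frac\rho M\left[\eta(1-t)j_L-\tfrac12z\theta w(1-\delta)\right].
$$

Of $N^A$, only the term $\not J\not k\not p$ survives, through $\not J_A\not P\not p\to\frac12zv_\perp^2b_\downarrow$. Equation (18) gives, for any $v$,

$$
ZV_L=\left\langle\int_0^2\!dt\left\{(3\ln\kappa-2)j_L+\frac{t-\theta w}{\kappa}\Big[\eta(1-t)j_L-\tfrac12z\theta w(1-\delta)\Big]\right\}-2zv_\perp^2\int_1^2\!dt\,\frac{t-1}{\kappa}\right\rangle.\tag{24}
$$

The regulator has dropped out, so the longitudinal vertex is infrared finite at every order in $v$. It has no ultrasoft part either, because $P_j\cdot\Sigma(k,\varepsilon)$ is odd in ${\bf k}_\perp$.

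To expand (24), use $\langle w^2\rangle=v^2/3$ and $\langle v_\perp^2\rangle=2v^2/3$. At this order $j_L$ cancels against $Z$. Define

$$
g=\frac\theta t,\qquad e=\frac{\bar u}{t-\bar u-i0},\qquad x=(1-t)\,e.
$$

If $\kappa_0$ denotes $\kappa$ at $v=0$, then $1/\kappa_0=e/(\eta t)$ and $\kappa/\kappa_0=1+wgx-v^2g^2(1+x)$. We obtain

$$
V_L^{(2)}=\int_0^2dt\,g^2\left(-\tfrac73-\tfrac23x+\tfrac32x^2+\tfrac13x^3\right)+\frac{16u}{3\bar u}\int_1^2dt\,\frac xt.\tag{25}
$$

The integrands are rational, with poles only at $t=0$ and $t=\bar u$. Put

$$
\varrho=\int_0^1\frac{dt}{t-\bar u-i0}=-\ln\frac2z-\ell,\qquad R=u\bar u\left(\tfrac83-u-u^2\right).
$$

Partial fractions give, for the two intervals,

$$
\begin{aligned}
[0,1]:\quad&-\tfrac12-\tfrac{10}3u+\tfrac12u^2+u^3-R\varrho,\\
[1,2]:\quad&-\tfrac32-2u+\tfrac56u^2+u^3+\Big(2+\frac{16u}{3\bar u}\Big)\ln2-\Big[R+u^2\Big(2+\tfrac43u+\frac{16}{3\bar u}\Big)\Big]\ln\frac2z.
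\end{aligned}
$$

Their sum is (9).

For the spectator term, Eqs. (20) and (21) give

$$
K_L=\frac1Z\left\langle\frac1{1-w}\left[j_L+\frac{zv_\perp^2}{(1-z)y}\right]\right\rangle=1+\frac{v^2}3+\frac{\bar\Delta}{\omega}+O(v^4),\tag{26}
$$

where $\omega=yl_0$ is the gluon energy. The last term makes (21) diverge at $y=0$.

A collinear gluon has no magnetic field along $\boldsymbol\varepsilon$, so only the electric route contributes. By (22) the ultrasoft kernel is $\Phi_E$, where

$$
\Phi_j(\omega)\equiv-\omega G_j(-\omega)=1+\int\frac{\Delta\,d\nu_j}{\omega-\Delta+i0}.\tag{27}
$$

By (6) its tail is $1+\bar\Delta/\omega$, which is exactly the singular part of (26). The complete kernel is therefore $\Phi_E+v^2/3$. For $\Delta\ll l_0$,

$$
\int_0^1dy\,\frac{\phi_h(y)}{y\,(yl_0-\Delta+i0)}=\frac{X_h(\Delta)}{l_0}\tag{28}
$$

up to terms of relative order $(\Delta/l_0)\ln(l_0/\Delta)$. Integrating with the weight $\Delta\,d\nu_E$ and using (7) gives $S_L$ in (11).

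### 3.3 $B\to K^*\psi$ Decays

For the transverse polarization,

$$
J_{V\perp}=j_T\equiv1-\tfrac12\delta\sin^2\vartheta,\qquad J_V^3=-\tfrac12\delta\,\bar n_\perp\cos\vartheta,\qquad J_{A\perp}=-w,\qquad J_A^3=\tfrac12v\bar n_\perp.
$$

Let $\zeta=P_j\cdot q$, which equals $\eta$ for $t<1$ and $(1+z)/2$ for $t>1$. The $b_\uparrow$ components needed in (16) are

$$
\begin{aligned}
&P_j\cdot\Sigma(p,J_V)\to-\tfrac12(\eta j_T-w\zeta),\qquad (Q\cdot J_V)\not Q\to-\tfrac12\rho^2\theta\,\Xi,\\
&(J_A\cdot l)\not p\to-\tfrac14\eta v_\perp^2,\qquad \not J_A\not P\not p\to-\tfrac12zw(1+w)-\tfrac14v_\perp^2,
\end{aligned}
$$

with $\Xi=\frac14\sin^2\vartheta\,[z\theta v^2(1-\delta)+2\eta(1-t)w\delta]$.

Terms equal to $w$ times a constant average to zero, and we drop them. The hard vertex for any $v$ is

$$
\begin{aligned}
ZV_T^{\rm hard}=\Bigg\langle&\int_0^2dt\left\{(3\ln\kappa-2)j_T+\frac\theta\kappa\Big[2\eta j_T-2w\zeta+\Xi-\tfrac12\eta v_\perp^2(1+\theta)\Big]\right\}\\
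&+w(T_b+T_s)-w\int_0^1dt\left[5\ln\kappa+\frac{4\theta(p\cdot l-m^2)}\kappa\right]\\
&+\int_1^2dt\left[5w\ln\kappa-\frac{4w\theta(p\cdot P+m^2)+(1-\theta)\big(4w+2zw(1+w)+v_\perp^2\big)}{\kappa}\right]\Bigg\rangle.
\end{aligned}\tag{29}
$$

The regulator survives only in $T_b$ and $T_s$. These come from the term $-8p\cdot P$ in $N_b^A$ and the terms $-8p\cdot l\,[1-\rho(1-\theta)]$ in $N_s^A$. For $\lambda\to0$, and with $\sigma=-\eta(1-w)-i0$,

$$
\begin{aligned}
T_b&=4p\cdot P\int_1^2\frac{dt}\kappa\ln\frac\kappa{\lambda^2},\\
T_s&=4\ln\frac\sigma{\lambda^2}-\frac{4m^2}{\sigma-m^2}\ln\frac\sigma{m^2}-2\ln^2\frac\sigma{\lambda^2}+4\,{\rm Li}_2\Big(1-\frac{m^2}\sigma\Big).
\end{aligned}\tag{30}
$$

Let a prime denote $\partial/\partial w$ at fixed $m$, evaluated at $v=0$. The $v^2$ coefficient of $V_T^{\rm hard}$ is

$$
\begin{aligned}
&\int_0^2dt\left\{g^2\Big[-\tfrac73(1+x)-\tfrac12x^2+\frac{2\zeta}{3\eta}ex\Big]+2g^3e\left(1+x+\tfrac13x^2\right)\right\}+\tfrac13(T_b'+T_s')\\
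&+\frac13\int_0^1dt\Big[e-5x-\bar u(1+e)+\Big(2-\frac z\eta\Big)ex\Big]+\frac13\int_1^2dt\Big[4gx+\frac{4\zeta x}{\eta t}+gex\Big(\frac3\eta-\frac4t\Big)\Big].
\end{aligned}\tag{31}
$$

From (30), $T_s'=4\ln(m^2/\lambda^2)-4(1+u)-4(1+u+u\bar u)\varrho$, with $m^2=z/4$. The integrals over $[0,1]$, together with $T_s'/3$, give

$$
\tfrac43\ln\frac{m^2}{\lambda^2}-\tfrac{17}6-\tfrac12u-\tfrac13u^2-\tfrac13(6+4u-u^2-u^3)\varrho.\tag{32}
$$

The integrals over $[1,2]$ give

$$
\tfrac32-\tfrac{17}6u-\tfrac53u^2+\frac{32u}{3\bar u}+\frac{(38u^2+28u-2)\ln2-(2+20u+31u^2+17u^3-u^4-5u^5)\ln\frac2z}{3\bar u^2}.\tag{33}
$$

For $T_b$, put $\cosh Y=p\cdot P/m$ and change variable to the rapidity $\varphi$ of $Q$ relative to $P$. Then

$$
T_b=4\coth Y\,(I-Y\ln\lambda^2),\qquad I=\int_0^Yd\varphi\,\ln\kappa,\qquad \kappa^{-1/2}=\frac{\sinh(Y-\varphi)+m^{-1}\sinh\varphi}{\sinh Y}.
$$

Differentiation gives $\partial_YI=\ln m^2+2(p\cdot P-m^2)\int_0^1d\theta\,\theta/\kappa$. At $v=0$ we have $Y=-\frac12\ln z$ and $Y'=-1$, and the substitution $t\to1-\bar u/t$ evaluates $I$:

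$$
I={\cal L}-Y^2-{\rm Li}_2(1-z),\qquad \partial_YI=\ln m^2+\frac{(1+u)\ln(2/z)-2\ln2}{1-z}.
$$

In terms of these,

$$
T_b'=\frac{4(I-Y\ln\lambda^2)}{\sinh^2Y}-4\coth Y\,(\partial_YI-\ln\lambda^2).\tag{34}
$$

Equations (32) and (34) contain the divergence $-\frac83\Omega\ln\lambda$, since $\Omega=1-\coth Y+Y/\sinh^2Y$. The color-singlet vertex therefore does not factorize at order $v^2$.

**The ultrasoft vertex.** After the azimuthal average, $P_j\cdot\Sigma(k,\varepsilon)\to P_j^0k^3-P_j^3k^0$, which is purely electric. With (22) the two diagrams give

$$
\frac2M\int\frac{d^4k}{i\pi^2}\frac{G_E(k^0)}{k^2-\lambda^2+i0}\left[\frac{k^3-k^0\tanh Y}{k^0-k^3\tanh Y-i0}+1\right].
$$

In the $s$ diagram the numerator has cancelled the eikonal denominator. Only the gluon pole, at $\omega=\sqrt{{\bf k}^2+\lambda^2}$, lies in the lower half of the $k^0$ plane. With $\beta=|{\bf k}|/\omega$ the integral becomes

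$$
-\frac8M\int\frac{{\bf k}^2d|{\bf k}|}{\omega}\,G_E(\omega)\,\Omega(\beta),\qquad \Omega(\beta)=1-\coth Y+\frac{{\rm artanh}(\beta\tanh Y)}{\beta\sinh^2Y}.\tag{35}
$$

Note that $\Omega(1)=\Omega$. We cut off (35) and its expansion (23) at the same $|{\bf k}|=\Lambda$. As $\lambda\to0$ their linear divergences cancel, and the remaining integrals are

$$
\int_0^\Lambda d\omega\,(\omega G_E-1)=-\bar\Delta\ln\frac\Lambda{\Delta_1},\qquad
\int_0^\Lambda\frac{{\bf k}^2d|{\bf k}|}{\omega^3}\,\Omega(\beta)=\Omega\ln\frac{2\Lambda}\lambda+C.
$$

The constant is

$$
C=\int_0^1d\beta\,\frac{\beta^2\Omega(\beta)-\Omega}{1-\beta^2}=\coth Y-1-\frac{Y^2+{\rm Li}_2(1-z)}{2\sinh^2Y}.
$$

To obtain it, observe that $\int_0^1d\beta\,[\beta\,{\rm artanh}(\beta\tanh Y)-Y]/(1-\beta^2)$ vanishes at $Y=0$ and has derivative $-Y\coth Y$.

The subtracted ultrasoft vertex is thus

$$
\frac{8v^2}3\left[\Omega\ln\frac\lambda{2\Delta_1}-C\right].\tag{36}
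$$

Add the coefficient of $v^2$ in (36) to (32), (33) and $T_b'/3$. The regulator cancels, and the sum is (10).

**The spectator term.** Only the second term of (20) has a $b_\downarrow$ component, so

$$
K_T=-\frac1Z\left\langle\frac{v_\perp^2}{2(1-z)\,y\,(1-w)}\right\rangle=-\frac1{2z}\frac{\bar\Delta}\omega+O(v^4).\tag{37}
$$

This kernel starts at order $v^2$, and its convolution diverges.

At $v=0$, Eq. (19) gives $-1/M$ for the electric part of $U_T$ and $+1/M$ for the magnetic part. Octet propagation spoils their cancellation, and the kernel becomes $-(\Phi_E-\Phi_M)/(2z)$. By (6) its tail is exactly (37). Equations (7) and (28) then give $S_T$ in (11), which completes the derivation.

### 3.4 Checks and Numerical Size

The cancellation of three separate divergences tests the calculation internally. It also reproduces four published results.

1. At $v=0$, Eq. (24) equals the kernel of Ref. [4] at $\xi=1/2$, with $F_0/F_1=1-z$.

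2. For $z\to0$ and $\xi=(1-w)/2$, Eq. (24) becomes the average of $j_L[-18-3i\pi+3\frac{1-2\xi}{1-\xi}\ln\xi]$, which is the light-meson kernel [2]. If also $v\to1$, Eq. (29) becomes the average of $2\xi^2[-18+g_T(\xi)]$, where $g_T$ is the negative-helicity kernel of Ref. [15].

3. With $J=(1,{\bf 0})$, the numerators $N^A$ describe $h_c$ production. The term linear in $w$ has the infrared logarithm of $f[^1P_1]$ in Ref. [10], and the same imaginary part, $\pi(4+4u-2u^2+2u^3)$. At $z=0.4$ the finite real part, evaluated by hand, is $2.59$ in both calculations. This tests the terms that contain the charm mass.

4. The singlet spectator kernels are implicit in the $B\to K^*\ell^+\ell^-$ functions $t_\perp$ and $t_\parallel$ of Ref. [14]. Their cuts in $q^2$ are
$$
{\rm Im}\,t_\perp=\frac{4\pi z\,[(1-v^2)\,{\rm artanh}\,v-v]}{(1-z)^2y^2},\qquad {\rm Im}\,t_\parallel={\rm Im}\,t_\perp-\frac{4\pi v}{(1-z)y}.
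$$
Dividing by the tree-level cut, which is proportional to $v(1-v^2/3)$, reproduces (26) and (37) through order $v^2$, including the signs.

At $z=0.4$, Eqs. (9) and (10) give

$$
V_L^{(2)}=-1.78-1.39i,\qquad V_T^{(2)}=-2.71+1.87\ln\frac{m_b}{2\Delta_1}-7.25i.
$$

Table 1 illustrates the full result with the following inputs:

- $m_b=4.9$ GeV, $\alpha_s=0.215$, $C_1=1.08$ and $a_2=0.185$;
- $v^2=0.25$, close to the determination of Ref. [13], and $\Delta_1=\Delta_2=0.5$ GeV;
- $\phi_h=6y(1-y)$ and ${\cal N}_h=1.2$, which corresponds to $f_B=0.19$ GeV, $f_h=0.16$ GeV, $\lambda_B=0.35$ GeV and $F_h=0.6$.

| | $V_h$ | $S_h$ | $\chi_h$ | $a_h$ |
|---|---|---|---|---|
| $L$, $v=0$ | $-18.55-6.48i$ | $3.60$ | $-0.114-0.049i$ | $0.062-0.053i$ |
| $L$, $v^2=0.25$ | $-19.00-6.83i$ | $4.33-2.51i$ | $-0.112-0.071i$ | $0.065-0.077i$ |
| $T$, $v=0$ | $-17.55-2.36i$ | $0$ | $-0.133-0.018i$ | $0.041-0.019i$ |
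| $T$, $v^2=0.25$ | $-17.48-4.17i$ | $-0.54+3.14i$ | $-0.137-0.008i$ | $0.037-0.008i$ |

*Table 1: Non-factorization parameters for the $J/\psi$ without and with the $v^2$ correction.*

The absorptive part of $a_L$ grows by 44%. In $a_T$ the vertex and spectator corrections are both large and partly cancel. Changing $\Delta_1$ and $\Delta_2$ by a factor of two moves the real parts of $a_h$ by less than $0.01$.

For comparison we take ${\cal B}(B^+\to K^+J/\psi)=1.02\times10^{-3}$, ${\cal B}(B^0\to K^{*0}J/\psi)=1.27\times10^{-3}$ and a transverse fraction of $0.43$ [16]. With $f_\psi=0.41$ GeV and $|V_{cb}|=0.041$, the five models of Ref. [1] require $|a_L|\approx0.2$–$0.3$ and $|a_T|\approx0.13$–$0.19$. The calculated values, $0.10$ and $0.04$, are well below these.

## 4 $B_s^0$ Decays

The vertex terms depend only on $z$ and on the charmonium state. At leading power they are the same for $B$ and $B_s$, and so are $\Delta_1$ and $\Delta_2$. The light flavor enters only through $f_B$, $\lambda_B$, $f_h$, $F_h$ and $\phi_h$ in (11). Equations (2)–(13) therefore apply to $B_s\to\phi\psi$. They also apply to the $s\bar s$ components in $B_s\to(\eta,\eta')\psi$; we have not included two-gluon components of these mesons.

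The flavor independence assumed in Ref. [1] can now be examined. For $\chi_{A_1}$ and $\chi_V$ it holds exactly at order $\alpha_sv^0$. Its first violation is

$$
\chi_T^{\phi}-\chi_T^{K^*}=-\frac{\alpha_sC_F}{4\pi N_c}\,\frac{v^2}{3(1-z)}\left[({\cal N}_TX_T)_\phi-({\cal N}_TX_T)_{K^*}\right].\tag{38}
$$

With the inputs of Table 1, a 25% flavor breaking in ${\cal N}_TX_T$ changes $\chi_T$ by $0.006$ in modulus.

The absorptive parts of both $\chi_L$ and $\chi_T$ first depend on the light flavor at order $v^2$. They do so through the single combination ${\cal N}_h\phi_h'(0)$:

$$
{\rm Im}\,S_L=-\frac{2\pi zv^2}{3(1-z)}\,{\cal N}_L\phi_L'(0),\qquad {\rm Im}\,S_T=\frac{\pi v^2}{3(1-z)}\,{\cal N}_T\phi_T'(0).\tag{39}
$$

For positive endpoint slopes the two have opposite signs.

## 5 Discussion

Equations (9)–(11) extend the calculation of all four non-factorization parameters from order $\alpha_s$ to order $\alpha_sv^2$. They show explicitly the failure of soft-gluon decoupling anticipated in Ref. [8], and that the octet mechanism of Ref. [10] repairs it for S waves at this order.

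The divergences of $V_T$ and $S_L$ vanish as $z\to0$. That of $S_T$ does not, in agreement with the endpoint divergence found for light vector mesons [15].

The correction also distinguishes the charmonium states. For the $\psi(2S)$ the factor $zv^2/(1-z)$ in $S_L$ is almost four times its $J/\psi$ value. This points toward the larger non-factorization that Ref. [1] saw in that mode, although the expansion is marginal there.

The result has three limitations.

- Equations (24), (26), (29) and (37) hold for any $v$, but they resum only the two-quark S-wave operators. The amplitude is complete only through order $v^2$.
- We have not computed terms of higher order in $\alpha_s$. For a strictly Coulombic state they are at least as important as those found here.
- The hierarchy $\Lambda_{\rm QCD}\ll mv^2$ is not well satisfied by charmonium, so Table 1 gives estimates and not precision predictions.

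Within these limits, the motion of the charm quarks changes the strong phases substantially but does not supply the missing rate. The remainder must come from higher orders or from power corrections.
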